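\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mF}{\mathcal F}
\newcommand{\mY}{\mathcal Y}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\sign}{sign}

\title[Convexity in the one-dimensional fair-competition regime]{A convex formulation of the one-dimensional fair-competition regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional aggregation-diffusion equation with diffusion exponent $m$ and attractive kernel $|x|^k/k$ in the fair-competition regime $m+k=1$. Calvez, Carrillo and Hoffmann proved by optimal transport that a stationary state is the only global minimiser of the free energy, both in self-similar variables and, up to dilations, in the original ones. We give a simpler proof. If the unknown is the pressure $\rho^{m-1}$ as a function of the cumulative mass, then the internal energy is linear and the rest of the free energy is convex, by Minkowski's inequality. One short argument thus covers singular and non-singular kernels, with or without confinement. It also gives a remainder term in Wasserstein distance and extends to the diffusion-dominated regime.
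\end{abstract}

\maketitle

\section{Introduction}

A population which spreads by non-linear diffusion and is held together by pairwise attraction is commonly described by an equation of Keller--Segel type. On the line, and for homogeneous forces, it reads
\begin{equation}\label{eq:KS}
\partial_t\rho=\partial_{xx}\rho^m+2\chi\,\partial_x(\rho\,\partial_xS_k)+r\,\partial_x(x\rho)\,,
\qquad S_k=W_k*\rho\,,\qquad W_k(x)=\frac{|x|^k}{k}\,.
\end{equation}
Here $\rho$ is a centred probability density, $\chi>0$ and $k\in(-1,1)\setminus\{0\}$. The choice $r=0$ gives the original model and $r=1$ its version in self-similar variables. The associated free energy is
\begin{equation}\label{eq:F}
\mF_{k,r}[\rho]=\frac1{m-1}\int_\RR\rho^m\,dx+\chi\iint_{\RR\times\RR}W_k(x-y)\rho(x)\rho(y)\,dxdy+\frac r2\int_\RR x^2\rho\,dx\,.
\end{equation}
Its first two terms respond in the same way to dilations when $m+k=1$. This is the \emph{fair-competition regime}, which splits into the porous medium case $k<0$ and the fast diffusion case $k>0$.

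For convex kernels, uniqueness of equilibria follows from McCann's displacement convexity \cite{McCann}. The interaction energy in \eqref{eq:F} is instead displacement concave. The main result of Calvez, Carrillo and Hoffmann \cite[Theorems 3.2, 3.6 and 3.13]{CCH} is that the usual conclusion holds nevertheless: a stationary state of \eqref{eq:KS} is the unique global minimiser of $\mF_{k,r}$, up to dilations if $r=0$. For $k<0$ and $r=0$, this determines the equality cases in a variant of the Hardy--Littlewood--Sobolev (HLS) inequality.

The proof in \cite{CCH} develops the method of Calvez and Carrillo \cite{CC} for the logarithmic kernel. A competitor is written as the image of the stationary state under a Brenier map, and the two energies are compared through an integral identity for stationary states and variants of Jensen's inequality. The method was later applied to the diffusion-dominated regime $m+k>1$ \cite{CHMV} and to radial densities in higher dimensions \cite{CCH21}. Two other routes to uniqueness start from the radial monotonicity of stationary states. One goes through a fractional semilinear equation \cite{CGHMV}. The other, due to Delgadino, Yan and Yao \cite{DYY}, interpolates the heights of horizontal layers of mass. It makes the energy convex when $m\ge2$, whereas here $0<m<2$.

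We show that $\mF_{k,r}$ is itself convex once the right unknown is chosen. Let $X(\eta)$ be the point which has mass $\eta$ to its left, and let $p(\eta)=\rho(X(\eta))^{m-1}$ be the pressure there. Suppose for the moment that $\rho$ is positive on an interval and vanishes elsewhere. Then $X'=p^{1/k}$, and therefore
\[
\int_\RR\rho^m\,dx=\int_0^1p\,d\eta\,,\qquad
W_k\big(X(b)-X(a)\big)=\frac1k\Big(\int_a^bp^{1/k}\,d\eta\Big)^k\,.
\]
The first expression is linear in $p$. For $0<k<1$ the second is a positive multiple of a norm. For $k<0$ Minkowski's inequality is reversed, but the factor $1/k$ is negative, so the expression is again convex. The theorem of \cite{CCH} becomes the statement that a convex function lies above its tangent planes.

This removes most of the ingredients of the earlier proof. We need neither the Brenier map, nor the decomposition of its derivative and the associated change of variables formula. The modified Jensen inequalities \cite[Lemmas 3.7 and 3.14]{CCH} disappear, as does the preliminary computation of the energy of a stationary state, and the three theorems have a single proof. What we keep from \cite{CC,CCH} is the once-integrated stationary equation, which is proved again in Lemma \ref{lem:balance}. For the uniqueness of minimisers even this is unnecessary (Remark \ref{rem:min}).

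Revealing convexity by interpolating a power of the unknown is a classical device, see \cite{BBL,BF}, and \cite{DYY} is its closest relative for aggregation-diffusion energies. For a weighted logarithmic HLS inequality on the line, convexity of a kernel in the logarithm of the distance has recently been used together with transport coordinates in \cite{LW}. The mass variable is standard as well. It appears in \cite[Section 5]{CCH}, where convexity with respect to $X$ is examined and the Hessian is found to have no sign. To our knowledge, the convexity of \eqref{eq:F} with respect to $p$ has not been observed before.

Section \ref{sec:prelim} introduces stationary states and the mass variable. The main theorem is proved at the beginning of Section \ref{sec:ineq}, after which we turn to the porous medium and fast diffusion cases. Section \ref{sec:other} treats the diffusion-dominated regime. As in \cite{CCH}, the existence of a stationary state is a hypothesis of the main theorem; it is quoted from \cite{CCH1} only in Corollaries \ref{cor:pm} and \ref{cor:fd}. We do not address the long-time asymptotics studied in \cite[Section 4]{CCH}.

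\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:other} we assume $m=1-k$. Let $\mY$ be the set of probability densities $\rho$ on $\RR$ with $\rho^m\in L^1(\RR)$, finite first moment and zero mean. Let $\mY_2$ be the subset of those with finite second moment. We call $\rho$ \emph{admissible} if it belongs to $\mY$ when $r=0$, and to $\mY_2$ when $r=1$. For centred densities the confinement is itself a pair interaction, so that
\begin{equation}\label{eq:Fw}
\mF_{k,r}[\rho]=-\frac1k\int_\RR\rho^m\,dx+\iint_{x<y}w(y-x)\rho(x)\rho(y)\,dxdy\,,
\qquad w(z):=2\chi\frac{z^k}{k}+r\frac{z^2}2\,.
\end{equation}
Note that $w'>0$ on $(0,\infty)$. The energy of an admissible density is finite. This is clear if $k>0$ or if $\rho$ is bounded, and the remaining case is covered by \eqref{eq:HLS} below.

\subsection{Stationary States}

We use the notion of \cite[Definitions 2.1 and 2.3]{CCH}. In it, $\partial_xS_k(x)$ stands for $(W_k'*\rho)(x)$ if $k>0$, and for $\int_\RR W_k'(x-y)(\rho(y)-\rho(x))\,dy$ if $k<0$.

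\begin{definition}\label{def:stat}
A bounded probability density $\bar\rho$ is a \textbf{stationary state} of \eqref{eq:KS} if $\bar\rho^m\in W^{1,2}_{loc}(\RR)$, $\partial_x\bar S_k\in L^1_{loc}(\RR)$, and
\begin{equation}\label{eq:stat}
\partial_x\bar\rho^m=-\bar\rho\,\big(2\chi\,\partial_x\bar S_k+rx\big)
\end{equation}
holds as an identity of distributions. When $k<0$, it is part of the definition that $\bar\rho\in C^{0,\alpha}(\RR)$ for some $\alpha\in(-k,1)$.
\end{definition}

Integrated once, \eqref{eq:stat} says that $\bar\rho(z)^m$ equals the total attraction between the masses on the two sides of $z$. Up to a change of variables, this is the integral identity in \cite[Lemma 2.8]{CCH}.

\begin{lemma}[Balance of forces]\label{lem:balance}
An admissible stationary state satisfies
\begin{equation}\label{eq:balance}
\bar\rho(z)^m=\iint_{x<z<y}w'(y-x)\bar\rho(x)\bar\rho(y)\,dxdy\qquad\text{for a.e. }z\in\RR\,.
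\end{equation}
In particular, $\bar\rho>0$ a.e.\ on the convex hull of its support.
\end{lemma}

\begin{proof}
Call the right-hand side $T(z)$. Its integral $\iint_{x<y}(y-x)w'(y-x)\bar\rho(x)\bar\rho(y)\,dxdy$ is finite, because $\bar\rho$ is bounded and admissible. Since $\bar\rho$ is centred and $W_k'$ is odd,
\[
2\chi\,\partial_x\bar S_k(x)+rx=\lim_{\eps\to0}\int_{|x-y|>\eps}\sign(x-y)\,w'(|x-y|)\,\bar\rho(y)\,dy\,.
\]
The limit is uniform in $x$, the error being $O(\eps^k)$ if $k>0$ and $O(\eps^{k+\alpha})$ if $k<0$. Test \eqref{eq:stat} against $\varphi\in C_c^\infty(\RR)$, and exchange $x$ and $y$ in the region $x>y$ before letting $\eps\to0$. By dominated convergence and Fubini's theorem,
\[
\int_\RR\varphi'\bar\rho^m\,dz=\iint_{x<y}\big(\varphi(y)-\varphi(x)\big)w'(y-x)\bar\rho(x)\bar\rho(y)\,dxdy=\int_\RR\varphi'\,T\,dz\,.
\]
So $\bar\rho^m-T$ is constant, and being integrable it vanishes.
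\end{proof}

\subsection{The Mass Variable}

For an admissible density $\rho$ and $0<\eta<1$, let $X(\eta):=\inf\{x:\int_{-\infty}^x\rho\ge\eta\}$. This quantile function is strictly increasing and has law $\rho$:
\begin{equation}\label{eq:law}
\int_0^1f(X(\eta))\,d\eta=\int_\RR f\rho\,dx\qquad\text{for all Borel functions }f\ge0\,.
\end{equation}
In particular, $X$ has zero mean, preimages of null sets under $X$ are null, and $0<\rho(X)<\infty$ a.e. For $0<a<b<1$ we define
\[
p:=\rho(X)^{m-1}\,,\qquad D(a,b):=X(b)-X(a)\,,\qquad \ell_{a,b}[p]:=\int_a^bp^{1/k}\,d\eta\,.
\]
Since $p^{1/k}=1/\rho(X)$, identity \eqref{eq:law} shows that $\ell_{a,b}[p]$ is the Lebesgue measure of the set $\{\rho>0\}\cap(X(a),X(b))$. Hence
\begin{equation}\label{eq:length}
\ell_{a,b}[p]\le D(a,b)\,,
\end{equation}
and by Lemma \ref{lem:balance} equality holds if $\rho$ is a stationary state. Again by \eqref{eq:law}, the energy \eqref{eq:Fw} reads
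\begin{equation}\label{eq:Fmass}
\mF_{k,r}[\rho]=-\frac1k\int_0^1p\,d\eta+\iint_{a<b}w(D)\,dadb\,.
\end{equation}
Bars will denote the same quantities for a second density $\bar\rho$. On the line, the quadratic Wasserstein distance may be defined by $\bW(\rho,\bar\rho):=\|X-\bar X\|_{L^2(0,1)}$. As $X-\bar X$ has zero mean,
\begin{equation}\label{eq:W}
\bW(\rho,\bar\rho)^2=\iint_{a<b}(D-\bar D)^2\,dadb\qquad\text{for }\rho,\bar\rho\in\mY_2\,.
\end{equation}

\begin{remark}[Variant of the HLS inequality]
Let $k<0$. By \eqref{eq:length} and Jensen's inequality, $D^k\le\ell_{a,b}[p]^k\le(b-a)^{k-1}\int_a^bp$. For fixed $\eta$ we have $\iint_{a<\eta<b}(b-a)^{k-1}\,dadb\le\int_0^1\tau^k\,d\tau$, and so
\begin{equation}\label{eq:HLS}
\iint_{\RR\times\RR}|x-y|^k\rho(x)\rho(y)\,dxdy\le C_*\int_\RR\rho^m\,dx\qquad\text{for all }\rho\in\mY\,,
\end{equation}
where the best constant satisfies $C_*\le2/(1+k)$.
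\end{remark}

\section{Functional Inequalities}\label{sec:ineq}

\begin{theorem}[Stationary states are the minimisers]\label{thm:main}
Let $k\in(-1,1)\setminus\{0\}$, $m=1-k$ and $\chi>0$.
\begin{enumerate}[(i)]
\item If $\bar\rho\in\mY$ is a stationary state of \eqref{eq:KS} with $r=0$, then
\[
\mF_{k,0}[\rho]\ge0\qquad\text{for all }\rho\in\mY\,,
\]
with equality if and only if $\rho(x)=\lambda\bar\rho(\lambda x)$ for some $\lambda>0$.
\item If $\bar\rho\in\mY_2$ is a stationary state of \eqref{eq:KS} with $r=1$, then
\[
\mF_{k,1}[\rho]\ge\mF_{k,1}[\bar\rho]+\tfrac12\bW(\rho,\bar\rho)^2\qquad\text{for all }\rho\in\mY_2\,.
\]
In particular, $\bar\rho$ is the only minimiser of $\mF_{k,1}$ in $\mY_2$.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem 3.2]{CCH}. Part (ii) sharpens \cite[Theorems 3.6 and 3.13]{CCH} by the remainder term. The last of these theorems also includes a converse, which we prove in Proposition \ref{prop:converse}. The proof rests on Minkowski's inequality, in a form valid for both signs of $k$.

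\begin{lemma}[Convexity]\label{lem:convex}
Fix $a<b$ and write $\ell=\ell_{a,b}$. On the cone of positive measurable functions $f$ on $(a,b)$ with $\ell[f]<\infty$, the functionals $\ell$ and $N:=\ell^k/k$ are convex. If $N$ is affine on the segment joining $f$ and $g$, then $f/g$ is constant a.e.
\end{lemma}

\begin{proof}
Since $1/k\notin[0,1]$, the function $z\mapsto z^{1/k}$ is strictly convex on $(0,\infty)$, and so is $\ell$. The functional $N$ is homogeneous of degree one. It therefore suffices to show that $N[f+g]\le N[f]+N[g]$, with equality only for proportional functions. Set $A=\ell[f]^k$ and $B=\ell[g]^k$, so that $\ell[f/A]=\ell[g/B]=1$. The function $h=(f+g)/(A+B)$ is a convex combination of $f/A$ and $g/B$. Thus $\ell[h]\le1$, with equality only if $f/A=g/B$. As $z\mapsto z^k/k$ is strictly increasing,
\[
N[f+g]=(A+B)\,N[h]\le\frac{A+B}k=N[f]+N[g]\,,
\]
with the same equality case.
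\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be admissible. We follow the segment $p_\theta=\bar p+\theta(p-\bar p)$, $0\le\theta\le1$.

\smallskip
\emph{Step 1: the first variation vanishes.} Taking $z=\bar X(\eta)$ in \eqref{eq:balance} gives
\[
\bar p(\eta)^{1/k-1}\iint_{a<\eta<b}w'(\bar D)\,dadb=1\qquad\text{for a.e. }\eta\in(0,1)\,.
\]
Multiply by $(p-\bar p)/k\in L^1(0,1)$ and integrate. By Fubini's theorem, the integral
\[
L(a,b):=\frac1k\int_a^b\bar p^{\,1/k-1}(p-\bar p)\,d\eta
\]
converges absolutely for a.e.\ $(a,b)$, and $\iint_{a<b}w'(\bar D)L\,dadb=\frac1k\int_0^1(p-\bar p)\,d\eta$. Hence \eqref{eq:Fmass} yields
\begin{equation}\label{eq:gap}
\mF_{k,r}[\rho]-\mF_{k,r}[\bar\rho]=\iint_{a<b}\Big(w(D)-w(\bar D)-w'(\bar D)L\Big)\,dadb\,.
\end{equation}

\smallskip
\emph{Step 2: convexity.} Fix such a pair $(a,b)$. The difference quotients $(p_\theta^{1/k}-\bar p^{\,1/k})/\theta$ decrease as $\theta\downarrow0$, so by monotone convergence $L$ is the right derivative of $\ell[p_\theta]$ at $\theta=0$. The convex functions $N[p_\theta]$ and $\ell[p_\theta]$ lie above their tangents at that point. Since $D\ge\ell[p]$ and $\bar D=\ell[\bar p]$, this gives
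\begin{equation}\label{eq:tangent}
\frac{D^k-\bar D^k}k\ \ge\ N[p]-N[\bar p]\ \ge\ \bar D^{k-1}L
\end{equation}
and $D-\bar D\ge L$. The latter inequality is equivalent to $\frac12(D^2-\bar D^2)\ge\bar DL+\frac12(D-\bar D)^2$. The integrand in \eqref{eq:gap} is therefore at least $\frac r2(D-\bar D)^2$. So $\bar\rho$ is a global minimiser, and (ii) follows from \eqref{eq:W}.

\smallskip
\emph{Step 3: equality for $r=0$.} The dilation $\lambda\bar\rho(\lambda x)$ has energy $\lambda^{-k}\mF_{k,0}[\bar\rho]$. This is minimal at $\lambda=1$, so it vanishes for all $\lambda$. Conversely, if $\mF_{k,0}[\rho]=0$, then both inequalities in \eqref{eq:tangent} are equalities for a.e.\ $(a,b)$. The first gives $D=\ell[p]$. The second forces $N[p_\theta]$ to be affine, so that $p/\bar p$ is constant on $(a,b)$ by Lemma \ref{lem:convex}. Letting $a\to0$ and $b\to1$, we find $p=\lambda^{-k}\bar p$ for some $\lambda>0$, and hence $D=\bar D/\lambda$ a.e. As $X$ and $\bar X$ have zero mean, $X=\bar X/\lambda$, that is, $\rho(x)=\lambda\bar\rho(\lambda x)$.
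\end{proof}

\begin{remark}[Relation to earlier inequalities]
Rewritten in terms of the map $X\circ\bar X^{-1}$, the tangent inequality \eqref{eq:tangent} is the Jensen inequality used in \cite{CCH}. The modified Jensen inequalities found there are the tangent inequalities of the convex functional $w(\ell[p])$. The estimate in (ii) is of Talagrand type \cite{Talagrand}. For $m\ge2$ and compactly supported competitors, an estimate of this type was derived from the interpolation of \cite{DYY} in \cite{Deng}.
\end{remark}

\begin{remark}[Uniqueness of minimisers without the equation]\label{rem:min}
In \cite{CCH}, uniqueness of minimisers requires a stationary state, which for $k<0$ is supplied by the regularity theory of \cite{CCH1}. Convexity gives it directly. Let $\rho_0,\rho_1$ be admissible minimisers and set $p=(p_0+p_1)/2$. Since $\ell[p]\le(D_0+D_1)/2$, the function $p^{1/k}$ has a primitive $X\in L^{1+r}(0,1)$ with zero mean. Define $\rho=p^{-1/k}\circ X^{-1}$ on the range of $X$, and $\rho=0$ elsewhere. The substitution $x=X(\eta)$ shows that $\rho$ is admissible, with quantile function $X$ and pressure $p$. By Lemma \ref{lem:convex} and \eqref{eq:length},
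\[
2w(D)=2w(\ell[p])\le w(\ell[p_0])+w(\ell[p_1])\le w(D_0)+w(D_1)\,.
\]
By \eqref{eq:Fmass} and minimality, equality holds a.e. As in Step 3, $\rho_1$ is a dilation of $\rho_0$. If $r=1$, the strict convexity of $\ell$ gives $p_0=p_1$, and so $\rho_0=\rho_1$.
\end{remark}

\subsection{Porous Medium Case $k<0$}

Let $\chi_c:=1/C_*$, with $C_*$ as in \eqref{eq:HLS}. Theorem \ref{thm:main}(i) says that for $r=0$ a stationary state in $\mY$ can exist only if $\chi=\chi_c$, and that its dilations are then exactly the optimisers of \eqref{eq:HLS}. By translation, truncation and homogeneity, \eqref{eq:HLS} is equivalent to the form used in \cite{CCH},
\[
\Big|\iint_{\RR\times\RR}|x-y|^kf(x)f(y)\,dxdy\Big|\le C_*\|f\|_1^{1+k}\|f\|_m^m\qquad\text{for all }f\in L^1(\RR)\cap L^m(\RR)\,.
\]
It is shown in \cite[Theorems 2.8 and 2.9]{CCH1} that an even, compactly supported stationary state exists when $r=0$ and $\chi=\chi_c$, and also when $r=1$ and $0<\chi<\chi_c$. Combining this with Theorem \ref{thm:main}, we recover \cite[Corollaries 3.5 and 3.9]{CCH}.

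\begin{corollary}[Uniqueness in the critical and sub-critical cases]\label{cor:pm}
Let $k\in(-1,0)$.
\begin{enumerate}[(i)]
\item If $r=0$ and $\chi=\chi_c$, then the stationary states in $\mY$ are the dilations of a single density, and they are exactly the minimisers of $\mF_{k,0}$ in $\mY$.
\item If $r=1$ and $0<\chi<\chi_c$, then there is exactly one stationary state in $\mY_2$, and it is the only minimiser of $\mF_{k,1}$ in $\mY_2$.
\end{enumerate}
\end{corollary}

\subsection{Fast Diffusion Case $k>0$}

In this range, \cite[Theorem 3.13]{CCH} is stated as an equivalence, with a reference to \cite{CCH1} for the converse implication. We include a direct proof by the usual first variation.

\begin{proposition}[Minimisers are stationary]\label{prop:converse}
Let $k\in(0,1)$ and $\chi>0$. Any minimiser $\bar\rho$ of $\mF_{k,1}$ in $\mY_2$ is a stationary state of \eqref{eq:KS} with $r=1$.
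\end{proposition}

\begin{proof}
Centring a density does not increase \eqref{eq:F}. We may therefore compare $\bar\rho$ with $\bar\rho+\eps(\sigma-\bar\rho)$, where $\sigma$ is any bounded, compactly supported probability density. Set $\Psi=2\chi\bar S_k+x^2/2$. Differentiating at $\eps=0^+$, with monotone convergence for the internal energy, we obtain
\[
\int_\RR\Big(\Psi-\frac mk\bar\rho^{-k}\Big)\sigma\,dx\ \ge\ \int_\RR\Big(\Psi\bar\rho-\frac mk\bar\rho^{m}\Big)\,dx=:C\,.
\]
Hence $\bar\rho>0$ and $\Psi-\frac mk\bar\rho^{-k}\ge C$ a.e. The mean of the left-hand side with respect to $\bar\rho$ is $C$, so in fact
\begin{equation}\label{eq:EL}
\frac mk\,\bar\rho^{-k}=\Psi-C\qquad\text{a.e.}
\end{equation}
The function $\Psi$ is locally $k$-H\"older continuous and tends to $+\infty$ at infinity. If $\Psi(x_0)=C$ for some $x_0$, then $\bar\rho\ge c/|x-x_0|$ near $x_0$ with $c>0$, which contradicts integrability. So $\inf\Psi>C$ and $\bar\rho$ is bounded. It follows that $\partial_x\bar S_k=W_k'*\bar\rho$ is bounded, and then from \eqref{eq:EL} that $\bar\rho$ is positive and locally Lipschitz. Differentiating \eqref{eq:EL} and multiplying by $\bar\rho$ gives \eqref{eq:stat}.
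\end{proof}

For $0<k<2/3$, $r=1$ and every $\chi>0$, there exists a stationary state in $\mY_2$ \cite[Theorem 2.11 and Remark 4.11]{CCH1}. We thus also recover \cite[Corollary 3.16]{CCH}.

\begin{corollary}[Uniqueness of the self-similar profile]\label{cor:fd}
Let $0<k<2/3$, $r=1$ and $\chi>0$. Then \eqref{eq:KS} has exactly one stationary state in $\mY_2$, and it is the only minimiser of $\mF_{k,1}$ in $\mY_2$.
\end{corollary}

\section{Extension to Other Regimes}\label{sec:other}

The convexity persists when diffusion dominates. For $k<0$ and $r=0$, the following result is due to Carrillo, Hoffmann, Mainini and Volzone \cite{CHMV}.

\begin{proposition}[Diffusion-dominated regime]
Let $k\in(-1,1)\setminus\{0\}$, $m>1-k$, $m\ne1$, $\chi>0$ and $r\in\{0,1\}$. An admissible stationary state of \eqref{eq:KS} is the only minimiser of \eqref{eq:F} among admissible densities.
\end{proposition}

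\begin{proof}
Lemma \ref{lem:balance} does not use the relation between $m$ and $k$. Let $\kappa=1-m$, so that $1/\kappa\notin[0,1]$. Replace $k$ by $\kappa$ in the internal energy and in the definitions of $\ell$, $N$ and $L$, but leave $w$ unchanged. Then \eqref{eq:gap} holds as before, and \eqref{eq:tangent} holds with exponent $\kappa$. The derivative of $w$ with respect to the variable $z^\kappa/\kappa$ is $z^mw'(z)=2\chi z^{m+k-1}+rz^{m+1}$, which is positive and strictly increasing. Consequently
\[
w(D)-w(\bar D)\ \ge\ \bar D^mw'(\bar D)\,\frac{D^\kappa-\bar D^\kappa}{\kappa}\ \ge\ w'(\bar D)L\,,
\]
and the first inequality is strict unless $D=\bar D$. We conclude by \eqref{eq:gap}.
\end{proof}

The argument stops at the threshold $m+k=1$. If $m+k<1$ and $r=0$, the energy along a ray $\tau\mapsto\tau p$ is a linear function plus a positive multiple of $\tau^{k/\kappa}/k$, and it is then strictly concave.

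\end{document}
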